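\documentclass[a4paper, reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\defi}[1]{\textit{#1}}

\title{The average kissing number of typical convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{52C17, 52C10, 52A21}


\begin{document}

\begin{abstract}
  The average kissing number of a centrally symmetric convex
  body~$K \subseteq \R^n$ is the supremum of the average degrees of
  contact graphs of finite packings of homothets of~$K$, of any
  sizes. The kissing number of every such body is exponential
  in~$n$, and so is the average kissing number of the Euclidean
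  ball. We show that the average kissing number of a typical body, in
  the sense of Baire category, is at most~$(1+o(1))n^2\log_2 n$. For
  a typical small perturbation of the Euclidean ball we determine it
  asymptotically: it is~$(1/2+o(1))n^2\log_2 n$.
\end{abstract}

\maketitle

\section{Introduction}

Let~$K \subseteq \R^n$ be a convex body with~$K = -K$. A
\defi{$K$-ball} of center~$x$ and radius~$r > 0$ is the set~$x + rK$,
and a \defi{packing} is a finite family of $K$-balls with disjoint
interiors. Its \defi{contact graph} has a vertex for each ball and an
edge for each pair of balls that touch. The \defi{average kissing
number} of~$K$ is
\[
  \kappa(K) = \sup\{\, 2|E|/|\Pcal| : \text{$(\Pcal, E)$ is the
    contact graph of a packing of $K$-balls}\,\}.
\]
For the Euclidean unit ball~$B^n$ this is the parameter~$\kappa_n$
introduced by Kuperberg and Schramm~\cite{KS}.

Two classical parameters enclose~$\kappa(K)$. The \defi{kissing
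number}~$\tau(K)$ is the largest number of nonoverlapping translates
of~$K$ that can touch~$K$, and the \defi{lattice kissing
number}~$\tau^*(K)$ is the largest degree in a lattice packing
of~$K$. By taking large pieces of a lattice packing, and by charging
each contact to its smaller ball, one gets
\[
  \tau^*(K) \leq \kappa(K) \leq 2\tau(K).
\]
Every body has~$\tau^*(K) \geq n(n+1)$, by a theorem of
Swinnerton-Dyer~\cite{SD}, and $\tau(K) \geq 2^{cn}$ for an absolute
constant~$c > 0$; see Talata~\cite{Talata}. The basic question is
where~$\kappa(K)$ lies in this range. How much of what is possible
around one ball can be achieved around all balls at once?

For the Euclidean ball the known answers are close to the kissing
number. In dimension~$3$ we even
have~$\kappa_3 > 12 = \tau(B^3)$~\cite{KS, EKZ}. The upper bound of
Kuperberg and Schramm was improved and extended by
Glazyrin~\cite{Glazyrin}, by Dostert, Kolpakov, and
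Oliveira~\cite{DKO}, and by Bockhaus and Glazyrin~\cite{BG}, who
proved that~$\kappa_8 = 240$ and~$\kappa_{24} = 196560$. In high
dimensions~$\kappa_n$ is exponential, as one sees by centering balls
at the words of the binary linear codes of Ashikhmin, Barg, and
Vl\u{a}du\c{t}~\cite{ABV}, which have exponentially many words of
minimum weight.

All the upper bounds just cited are local. One chooses a function~$g$
with $g(r) + g(1/r) \geq 2$ and bounds the sum of~$g$ over the radii
of nonoverlapping balls that touch a unit ball. Since~$g(1) \geq 1$,
such a bound is never below the kissing number, whatever the body.
Glazyrin~\cite{Glazyrin} and Bockhaus and Glazyrin~\cite{BG} ask for
arguments that exploit the packing as a whole.

We give such an argument for almost all bodies, and find that local
bounds miss the truth by an exponential factor. A property is said to
hold for a \defi{typical} body if the bodies that fail it form a
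meager set in the Hausdorff metric. Throughout, $\log$ is the binary
logarithm, and terms~$o(1)$ depend on~$n$ only and tend to~$0$
as~$n \to \infty$.

\begin{theorem}
  \label{thm:main}
  Let~$n \geq 2$.
  \begin{enumerate}
  \item[(i)] A typical body~$K \subseteq \R^n$
    has~$\kappa(K) \leq (1 + o(1)) n^2 \log n$.

  \item[(ii)] A typical body
    with~$0.95 B^n \subseteq K \subseteq 1.05 B^n$ has
    $\kappa(K) \leq (1/2 + o(1)) n^2 \log n$.

  \item[(iii)] Every body~$K$ in some neighborhood of~$B^n$ has
    $\kappa(K) \geq (1/2 - o(1)) n^2 \log n$, even if only packings
    of equal balls are allowed.
  \end{enumerate}
  In particular,
  \[
    \liminf_{K \to B^n} \kappa(K) = (1/2 + o(1)) n^2 \log n.
  \]
\end{theorem}

So the exponentially many contacts per ball that Euclidean packings
can have are due to the exact shape of the ball, and the theorem says
how many can be guaranteed if the shape is perturbed. Near the ball,
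a typical body has its three kissing numbers of three different
orders; see Table~\ref{tab:bounds}. The theorem gives no new bound
for~$\kappa_n$ itself. For typical bodies far from the ball it
determines~$\kappa(K)$ only up to a factor of order~$\log n$.

\begin{table}[tbp]
  \begin{center}
    \begin{tabular}{lccc}
      \textsl{Body}&$\tau^*$&$\kappa$&$\tau$\\[3pt]
      \hline\noalign{\vskip3pt}
      Euclidean ball&$\geq 2^{\Omega(\sqrt{n})}$&$2^{\Theta(n)}$&$2^{\Theta(n)}$\\
      Typical&$\Theta(n^2)$&$\leq (1+o(1))n^2\log n$&$2^{\Theta(n)}$\\
      Typical near~$B^n$&$\Theta(n^2)$&$(1/2+o(1))n^2\log n$&$2^{\Theta(n)}$\\[3pt]
      \hline
    \end{tabular}
  \end{center}
  \bigskip

  \caption{The three kissing numbers in high dimensions. The last two
    entries for~$\kappa$ come from Theorem~\ref{thm:main}. For
    Euclidean lattices see~\cite{BHLS, LK}; for lattice packings of
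    typical bodies see Gruber~\cite{Gruber} and~\S\ref{sec:generic}.}
  \label{tab:bounds}
\end{table}

The closest earlier work is by Alon, Buci\'c, and
Sauermann~\cite{ABS}, who showed that~$N$ points span at
most~$(n/2) N \log N$ unit distances in a typical norm on~$\R^n$.
Greilhuber, Schildkraut, and Tidor~\cite{GST} showed that this is
asymptotically sharp for fixed~$n$ as~$N \to \infty$. The upper bound
of~\cite{ABS} rests on rational linear relations between edges, which
are lost when the radii vary. In~\S\S\ref{sec:generic}
and~\ref{sec:valuations} we use valuations to obtain the same leading
term for arbitrary radii. In~\S\ref{sec:small} we use the packing
condition to bound~$N$, and in~\S\ref{sec:lower} we construct packings
that meet the resulting bound.

\subsection{Notation and preliminaries}

We write~$|x|$ for the Euclidean norm and~$\|x\|$ for the norm with
unit ball~$K$. A ball~$z$ of a packing has center~$x_z$ and
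radius~$r_z$. Distinct balls satisfy~$\|x_z - x_w\| \geq r_z + r_w$,
with equality exactly when they touch. The space~$\Kcal_n$ of
origin-symmetric convex bodies in~$\R^n$ is locally compact, so the
complement of a meager set is dense in it.

A \defi{valuation} on~$\R$ is a homomorphism~$v$ from~$\R^\times$ to an
ordered abelian group, extended by~$v(0) = \infty$, such
that~$v(a+b) \geq \min\{v(a), v(b)\}$. We will use the following fact.

\begin{lemma}
  \label{lem:valuation}
  If~$\sigma_1$, \dots,~$\sigma_m \in \R$ are algebraically
  independent over~$\Q$, then there is a valuation~$v$ on~$\R$ for
  which~$v(\sigma_1)$, \dots,~$v(\sigma_m)$ are positive and linearly
  independent over~$\Z$.
\end{lemma}

\begin{proof}
Send each nonzero polynomial in~$\Q[\sigma_1, \ldots, \sigma_m]$ to its
lexicographically least exponent in~$\Z^m$. This defines a valuation
on~$\Q(\sigma_1, \ldots, \sigma_m)$. By Chevalley's
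theorem~\cite[\S3.1]{EP}, a valuation extends to every larger field,
possibly with a larger value group.
\end{proof}

\section{The approach of Alon, Buci\'c, and Sauermann}
\label{sec:generic}

Call~$K \in \Kcal_n$ \defi{generic} if, whenever~$u_1$,
\dots,~$u_m \in \partial K$ are pairwise nonparallel, the
field~$\Q(u_1, \ldots, u_m)$ generated by their coordinates has
transcendence degree at least~$m$. Alon, Buci\'c, and
Sauermann~\cite{ABS} work with a linear version of this property. The
next proof follows their use of polytopes with small facets.

\begin{lemma}
  \label{lem:generic}
  A typical body is generic.
\end{lemma}

\begin{proof}
Fix positive integers~$m$ and~$j$, and let~$W \subseteq (\R^n)^m$ be
the set of real points of a variety over~$\Q$ of dimension less
than~$m$. Let~$\mathcal{F}$ consist of the bodies~$K$ for which some
$(u_1, \ldots, u_m) \in W \cap (\partial K)^m$
has~$|u_a \pm u_b| \geq 1/j$ for all~$a \neq b$ and both signs. This
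set is closed. There are countably many such sets and they cover all
nongeneric bodies, so it suffices to show that~$\mathcal{F}$ has empty
interior.

Every nonempty open subset of~$\Kcal_n$ contains a strictly convex
body. This body is a limit of polytopes
\[
  P = \{\, x : \text{$|\varphi_l \cdot x| \leq t_l$ for all~$l$}\,\}
\]
with rational vectors~$\varphi_l$ and algebraically independent
numbers~$t_l$. By strict convexity the diameters of their facets tend
to~$0$. So the open set contains such a polytope~$P$ whose facets all
have diameter less than~$1/j$.

Points~$u_1$, \dots,~$u_m \in \partial P$
with~$|u_a \pm u_b| \geq 1/j$ lie on~$m$ different pairs of opposite
facets. Hence~$\Q(u_1, \ldots, u_m)$ contains~$m$ of the numbers~$t_l$,
and~$(u_1, \ldots, u_m) \notin W$. Therefore~$P \notin \mathcal{F}$.
\end{proof}

The coordinates of the vectors of a lattice generate a field of
transcendence degree at most~$n^2$. So a generic body
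has~$\tau^*(K) \leq 2n^2$, the bound that Gruber~\cite{Gruber} obtained
for densest lattice packings.

Now let~$(\Pcal, E)$ be a contact graph. Give two edges the same
\defi{color} if the segments between the centers are parallel, and for
each color~$c$ choose a vector~$u_c \in \partial K$ in that
direction. An edge~$zw$ of color~$c$ satisfies
\begin{equation}
  \label{eq:edge}
  x_w - x_z = \pm (r_z + r_w) u_c.
\end{equation}
A ball~$z$ has at most one neighbor in the direction~$u_c$, since two
such neighbors would both contain~$x_z + (r_z + \epsilon) u_c$ in their
interiors for small~$\epsilon > 0$. The same holds for~$-u_c$. So the
edges of color~$c$ form vertex-disjoint paths, and the centers along
each path are distinct points of a line parallel to~$u_c$.

\begin{lemma}
  \label{lem:levels}
  If~$K$ is generic, then there are sets of
  colors~$C_1 \supseteq \cdots \supseteq C_n$ with the following
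  properties, where~$E_j$ is the set of edges with color in~$C_j$:
  \begin{enumerate}
  \item[(i)] $|E| \leq |E_1| + \cdots + |E_n|$, and

  \item[(ii)] for each~$j$ there is a linear
    map~$\pi\colon \R^n \to \R^j$ such that the~$j|C_j|$ coordinates of
    the vectors~$\pi(u_c)$, $c \in C_j$, are algebraically independent.
  \end{enumerate}
\end{lemma}

\begin{proof}
Number the colors~$1$, \dots,~$m$ so that~$e_1 \geq \cdots \geq e_m$,
where~$e_c$ is the number of edges of color~$c$, and
set~$e_{m+1} = 0$. Write~$F_c = \Q(u_1, \ldots, u_c)$ and
let~$k_c \leq n$ be the transcendence degree of~$F_c$
over~$F_{c-1}$. Set~$C_j = \{\, c : k_c \geq j\,\}$. Genericity
gives~$k_1 + \cdots + k_c \geq c$ for all~$c$, so
\[
  \sum_{j=1}^n |E_j| - |E| = \sum_{c=1}^m (k_c - 1) e_c
  = \sum_{c=1}^m (e_c - e_{c+1})(k_1 + \cdots + k_c - c) \geq 0.
\]

In characteristic~$0$, elements of~$F_c$ are algebraically independent
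over~$F_{c-1}$ if and only if their differentials
in~$\Omega_{F_c/F_{c-1}}$ are linearly independent. This space has
dimension~$k_c$ and is spanned by the differentials of the coordinates
of~$u_c$. So for each~$c \in C_j$ there is a nonzero real polynomial in
the entries of a $j \times n$ matrix with the following property: if
it does not vanish at a rational matrix~$\pi$, then the coordinates
of~$\pi(u_c)$ are algebraically independent over~$F_{c-1}$. Choose a
rational~$\pi$ at which none of these polynomials
vanishes. Since~$F_{c-1}$ contains the coordinates of~$\pi(u_b)$ for
all~$b < c$, we get~(ii).
\end{proof}

\section{Extending the approach to arbitrary radii using valuations}
\label{sec:valuations}

If all radii are equal, then summing~\eqref{eq:edge} around a cycle
gives an integer relation among the vectors~$u_c$. In general the
coefficients are real numbers over which we have no control. The
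following theorem shows that the leading term of the bound
of~\cite{ABS} survives nevertheless. For~$N \geq 2$ write
$\Lambda(N) = 1 + \ln \log N$.

\begin{theorem}
  \label{thm:count}
  There is an absolute constant~$C$ such that, if~$n \geq 2$
  and~$K \in \Kcal_n$ is generic, then the contact graph of every
  packing of~$N \geq 2$ $K$-balls has average degree at most
  \[
    \bigl(n + C\log n + C\Lambda(N)\bigr) \log N.
  \]
\end{theorem}

We bound the sets~$E_j$ of Lemma~\ref{lem:levels} in two ways. The
first works for every~$j$ but loses a factor~$\Lambda(N)$. The second
works for large~$j$ and gives the right constant.

\subsection{One independent coordinate}

We need a fact about colored graphs, which is proved in
Appendix~\ref{ap:split}.

\begin{lemma}
  \label{lem:split}
  Let~$G$ be an edge-colored graph on~$N \geq 2$ vertices in which each
  vertex meets at most two edges of each color. If~$G$ has at
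  least~$50 \Lambda(N) N \log N$ edges, then there are a set~$U$ of at
  least two vertices and a partition of the colors into red and blue
  ones such that both the red edges and the blue edges within~$U$
  form a connected graph on~$U$.
\end{lemma}

The next bound is closely related to a theorem of Matou\v{s}ek,
P\v{r}\'{\i}v\v{e}tiv\'y, and \v{S}kovro\v{n}~\cite{MPS} on
reconstructing planar point sets from projections in generic
directions, which is also proved by combining algebra with colored
graphs.

\begin{lemma}
  \label{lem:one}
  If~$|\Pcal| = N \geq 2$, then~$|E_1| \leq 100 \Lambda(N) N \log N$.
\end{lemma}

\begin{proof}
Suppose not. Split~$\Pcal$ into two sides so that at least half of the
edges in~$E_1$ go across, and apply Lemma~\ref{lem:split} to the graph
of these edges. Set~$\rho_z = r_z$ on one side and~$\rho_z = -r_z$ on
the other. Take~$\pi\colon \R^n \to \R$ from Lemma~\ref{lem:levels} and
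write~$\xi_z = \pi(x_z)$ and~$\sigma_c = \pi(u_c)$. By~\eqref{eq:edge},
an edge~$zw$ of color~$c$ that goes across has
\[
  \xi_z - \xi_w = \pm \sigma_c (\rho_z - \rho_w) \neq 0.
\]

Apply Lemma~\ref{lem:valuation} to the numbers~$\sigma_c$ for red~$c$
and~$1/\sigma_c$ for blue~$c$. We get a valuation
with~$v(\sigma_c) > 0$ for red colors and~$v(\sigma_c) < 0$ for blue
ones. Let~$\alpha$ and~$\beta$ be the minima of~$v(\xi_z - \xi_w)$
and~$v(\rho_z - \rho_w)$ over~$z$, $w \in U$; both are finite. Since
the red edges connect~$U$, the ultrametric inequality shows
that~$\alpha$ is attained on a red edge, whence~$\alpha > \beta$. In
the same way~$\beta$ is attained on a blue edge,
whence~$\beta > \alpha$, a contradiction.
\end{proof}

\subsection{Many independent coordinates}

A valuation arranges the values of each coordinate in a tree, and
locating a ball in one such tree takes at most~$\log N$ bits. We will
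see that an edge uses two bits in each tree, and that edges at the
same ball rarely use the same bits.

\begin{lemma}
  \label{lem:many}
  If~$|\Pcal| = N$, then~$(2j - 144)|E_j| \leq j N \log N$ for
  $j = 1$, \dots,~$n$.
\end{lemma}

\begin{proof}
Take~$\pi = (\pi_1, \ldots, \pi_j)$ from Lemma~\ref{lem:levels}. By
Lemma~\ref{lem:valuation} there is a valuation~$v$ for which the
values~$\omega_{c,i} = v(\pi_i(u_c))$, with~$c \in C_j$ and
$1 \leq i \leq j$, are linearly independent. For a ball~$z$, an
index~$i$, and an element~$\gamma$ of the value group, set
\[
  \ell_i(z, \gamma) = \log
  \frac{|\{\, w \in \Pcal : v(\pi_i(x_w - x_z)) \geq \gamma\,\}|}
  {|\{\, w \in \Pcal : v(\pi_i(x_w - x_z)) > \gamma\,\}|} \geq 0.
\]
Only finitely many of these terms are nonzero and their sum
over~$\gamma$ telescopes, so
\begin{equation}
  \label{eq:budget}
  \sum_\gamma \ell_i(z, \gamma) \leq \log N.
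\end{equation}

Let~$S$ be a nonempty set of balls on a path of color~$c \in C_j$. For
$z$, $w \in S$ write~$x_w - x_z = s_{zw} u_c$, and set
$\Gamma(z, S) = \{\, v(s_{zw}) : w \in S \setminus \{z\}\,\}$. We
claim that for each~$i$ the numbers
\[
  L_i(z, S) = \sum_{\gamma \in \Gamma(z, S)} \ell_i(z, \gamma + \omega_{c,i})
\]
satisfy the Kraft inequality~$\sum_{z \in S} 2^{-L_i(z, S)} \leq 1$.

This is clear if~$|S| = 1$. Otherwise let~$\gamma_0$ be the least value
of~$v(s_{zw})$ on~$S$. The equivalence relation~$v(s_{zw}) > \gamma_0$
splits~$S$ into at least two classes. If~$z$ is in the class~$S'$,
then~$\Gamma(z, S)$ is the disjoint union of~$\{\gamma_0\}$
and~$\Gamma(z, S')$. In the definition
of~$\ell_i(z, \gamma_0 + \omega_{c,i})$, the set in the numerator is
the same for all~$z \in S$. The set in the denominator is a subset of
it that depends only on the class of~$z$, and different classes give
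disjoint subsets. The claim follows by induction. By the inequality
of the arithmetic and geometric means,
\begin{equation}
  \label{eq:kraft}
  \sum_{z \in S} L_i(z, S) \geq |S| \log |S|.
\end{equation}

Cut each maximal monochromatic path in~$E_j$ into \defi{segments} of
four consecutive balls, the last segment being possibly shorter. A
path with~$4a + b$ balls, where~$1 \leq b \leq 4$, has~$4a + b - 1$
edges, and~$8a + b \log b \geq 2(4a + b - 1)$. So, summing over all
segments,
\begin{equation}
  \label{eq:segments}
  \sum_S |S| \log |S| \geq 2|E_j|.
\end{equation}

An \defi{item} at a ball~$z$ is a pair~$(c, \gamma)$ such that~$z$ lies
in a segment~$S$ of color~$c$ and~$\gamma \in \Gamma(z, S)$. There are
at most three items of each color at~$z$. At most~$\deg z$ colors
occur among them, where the degree is taken in~$E_j$. The
item~$(c, \gamma)$ \defi{uses} the~$j$ \defi{slots}
$(i, \gamma + \omega_{c,i})$ for~$i = 1$, \dots,~$j$, and a
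slot~$(i, \gamma')$ has weight~$\min\{8, \ell_i(z, \gamma')\}$.
Let~$W_z$ be the sum, over all items at~$z$, of the weights of the
slots they use.

For a segment, the right-hand side of~\eqref{eq:kraft} is at most~$8$,
so~\eqref{eq:kraft} remains true when each term~$\ell_i$ is truncated
at~$8$. Together with~\eqref{eq:segments} this gives
\begin{equation}
  \label{eq:W-lower}
  \sum_{z \in \Pcal} W_z \geq 2j|E_j|.
\end{equation}

To bound~$W_z$ from above, form a multigraph~$H$ on the items at~$z$ by
joining, for each slot, the items that use it by a path. Adjacent
items have different colors. If~$H$ has~$e(H)$ edges, then
by~\eqref{eq:budget}
\begin{equation}
  \label{eq:W-upper}
  W_z \leq j \log N + 8 e(H).
\end{equation}

No cycle of~$H$, including cycles of length~$2$, passes through items
of pairwise different colors. Indeed, say the items of such a cycle
are~$(c_a, \gamma_a)$, with~$a$ taken cyclically, and the edge from
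item~$a$ to item~$a+1$ comes from a slot with first entry~$i_a$. Then
$\gamma_a + \omega_{c_a, i_a} = \gamma_{a+1} + \omega_{c_{a+1}, i_a}$,
and adding these equations gives
\[
  \sum_a (\omega_{c_a, i_a} - \omega_{c_a, i_{a-1}}) = 0.
\]
By linear independence all the~$i_a$ are equal. An item uses only one
slot with a given first entry, so all edges of the cycle come from one
slot. But the edges from one slot form a path.

Now choose one item of each color at~$z$, uniformly and independently.
The chosen items span a forest, which has at most~$\deg z$ edges, and
each edge of~$H$ belongs to it with probability at
least~$1/9$. Hence~$e(H) \leq 9 \deg z$. Summing~\eqref{eq:W-upper}
over~$z$ and comparing with~\eqref{eq:W-lower}, we get
$2j|E_j| \leq jN \log N + 144|E_j|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
For~$j > 144$, Lemma~\ref{lem:many} gives
$2|E_j| \leq (1 + 144/j) N \log N$. For~$j \leq 144$ we
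use~$E_j \subseteq E_1$ and Lemma~\ref{lem:one}. Add these bounds and
apply Lemma~\ref{lem:levels}(i).
\end{proof}

\section{Passing to small subpackings}
\label{sec:small}

The bound of Theorem~\ref{thm:count} grows with the number of balls.
We remove this dependence by finding a small subpacking with almost
the same average degree. The next two lemmas do not require~$K$ to be
generic. The first is a variant of the sphere-separator argument of
Miller, Teng, Thurston, and Vavasis~\cite{MTTV}.

\begin{lemma}
  \label{lem:small-general}
  Every packing of $K$-balls with average degree~$D$ has a subpacking
  of~$N$ balls with~$\log N \leq (1 + o(1)) n \log n$ and average
  degree at least~$(1 - o(1)) D$.
\end{lemma}

\begin{proof}
We may assume that no subpacking has average degree greater than~$D$.
Then every set~$U$ of balls is incident with at least~$D|U|/2$
edges. Set
\[
  T = \lceil n \log n\rceil,\qquad \delta = 1/(2T),\qquad
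  N_0 = n (6T)^n.
\]
If the packing has at most~$N_0$ balls, we are done. Otherwise take a
smallest $K$-ball that contains at least~$N_0$ centers. After a
translation and a dilation it is~$K$ itself. Since~$2K$ can be covered
by~$9^n$ translates of~$K/2$, it contains at most~$9^n N_0$ centers.

Call a ball of the packing \defi{big} if it meets~$2K$ and has radius
at least~$\delta$. A big ball contains a translate of~$\delta K$ that
lies in~$3K$, so there are at most~$(3/\delta)^n = N_0/n$ big
balls. For~$i = 0$, \dots,~$T$, let~$U_i$ be the set of balls with
radius less than~$\delta$ and center in~$(1 + i/T)K$. Then
$|U_0| \geq N_0/2$ and~$|U_T| \leq 9^n N_0$, so for some~$i < T$ we have
\[
  |U_{i+1}| \leq (2 \cdot 9^n)^{1/T} |U_i| = (1 + o(1)) |U_i|.
\]

Every neighbor of a ball in~$U_i$ is big or lies in~$U_{i+1}$. The
subpacking formed by~$U_{i+1}$ and the big balls therefore has at
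least~$D|U_i|/2$ edges. It has at
most~$(1 + o(1))|U_i| \leq (1 + o(1)) 9^n N_0$ balls, and the lemma
follows.
\end{proof}

\begin{lemma}
  \label{lem:small-ball}
  If~$0.95 B^n \subseteq K \subseteq 1.05 B^n$, then every packing of
  $K$-balls with average degree~$D \geq 2n+2$ has a subpacking of~$N$
  balls with~$\log N \leq (1/2 + o(1)) n \log n$ and average degree at
  least~$(1 - o(1))(D - 2n - 2)$.
\end{lemma}

\begin{proof}
Say a ball~$x + rK$ has two neighbors of radius at least~$10r$, in the
directions~$u$, $u' \in \partial K$. They contain the balls of
radius~$10r$ centered at~$x + 11ru$ and~$x + 11ru'$,
so~$|u - u'| \geq 0.95 \cdot 20/11$. As~$|u|$, $|u'| \leq 1.05$, we
get~$u \cdot u' < 0$. A ball therefore has at most~$n + 1$ such
neighbors. Discard all edges between balls whose radii differ by a
factor of at least~$10$; the average degree drops by at most~$2n + 2$.

Set~$\lambda = \sqrt{\ln n}$ and~$R = \sqrt{n} \log n$. For
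$(y, a) \in \R^n \times \R$, consider the subpacking
\[
  \{\, z \in \Pcal : \text{$a - \lambda \leq \ln r_z \leq a$ and
    $|x_z - y| \leq R e^a$}\,\},
\]
and weigh the pairs~$(y, a)$ by the measure~$e^{-na}\, dy\, da$. Each
ball belongs to this subpacking for a set of pairs of
measure~$\mu = \lambda \operatorname{vol}(RB^n)$.

Both ends of a remaining edge~$zw$ satisfy the condition on the radii
when~$a$ lies in an interval of length at least~$\lambda - \ln 10$. For
such~$a$ we have~$|x_z - x_w| \leq 3e^a$. Two Euclidean balls of
radius~$\rho$ with centers at distance~$d$ share at least a
fraction~$1 - d\sqrt{n}/\rho$ of their volume,
because~$\operatorname{vol} B^{n-1} \leq \sqrt{n} \operatorname{vol} B^n$.
So the edge belongs to the subpacking for a set of pairs of measure at
least~$(1 - o(1))\mu$.

By averaging, one of these subpackings has the required average
degree. Its balls contain disjoint Euclidean balls of
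radius~$e^{a - \lambda}/2$ with the same centers,
so~$N \leq (2Re^\lambda + 1)^n$.
\end{proof}

In both lemmas~$\Lambda(N) = O(\log n)$, so for a generic body
Theorem~\ref{thm:count} bounds the average degree of the subpacking
by~$(1 + o(1)) n \log N$. With Lemma~\ref{lem:generic}, this proves
parts~(i) and~(ii) of Theorem~\ref{thm:main}.

\section{A matching lower bound}
\label{sec:lower}

We now prove part~(iii) of Theorem~\ref{thm:main}; we may assume
that~$n$ is large. As in the unit-distance constructions
of~\cite{ABS, GST}, we add to a box in a lattice all subset sums of
vectors~$a_1$, \dots,~$a_k$, each of which is at distance~$1$ from
almost~$n$ lattice points. Here the points must also be at distance at
least~$1$ from each other, and we need this for~$k$ as large
as~$(1/2 - o(1)) n \log n$. We first work with the Euclidean norm.

\subsection{The construction}

Set
\[
  \begin{gathered}
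    q = \lceil \log n\rceil,\qquad
    h = \lfloor (n - n^{0.9})/q\rfloor,\qquad
    \nu = \lfloor \tfrac12 \log n - 6 \log q\rfloor,\\
    b = q\nu,\qquad
    \lambda = \tfrac12 \sqrt{1 + 1/(4b)},\qquad
    \delta = q^{-3} n^{-1/2}.
  \end{gathered}
\]
Consider the group~$A = \Z_q \times \Z_h$ and the index
set~$I = A \times \{1, \ldots, \nu\}$, of size~$k = qh\nu$. An
index~$i = (j, \beta, l)$ has \defi{block}~$j$ and
\defi{shift}~$s_i = (1, \beta) \in A$.

Let~$d = \lceil n^{3/4}\rceil$. Choose unit
vectors~$\zeta_\beta \in \R^d$, for~$\beta \in \Z_h$, whose pairwise
inner products are at most~$n^{-1/4}$ in absolute value; normalized
random sign vectors will do, by Hoeffding's inequality. Choose~$b$ unit
vectors~$\theta_{j,l} \in \R^b$ with pairwise inner
products~$-1/(2b)$, and for~$i = (j, \beta, l)$
set~$z_i = \zeta_\beta \otimes \theta_{j,l}$. For~$i \neq i'$ we have
\begin{equation}
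  \label{eq:z-inner}
  z_i \cdot z_{i'} = -1/(2b)\quad\text{if~$s_i = s_{i'}$},\qquad
  |z_i \cdot z_{i'}| \leq n^{-1/4}\quad\text{otherwise}.
\end{equation}
We work in~$\R^A \oplus \R^{db}$, which has dimension at most~$n$ and
which we view as a subspace of~$\R^n$.

For an index~$i$ of block~$j$ define a random vector~$y_i \in \R^A$ as
follows. Its entries on~$\{j + p\} \times \Z_h$ are equal to~$-p\delta$
for~$p = 1$, \dots,~$q-1$. Its entries on~$\{j\} \times \Z_h$ are
uniform in~$[-2\delta, -\delta]$. All random entries of all these
vectors are independent. Note that~$|y_i| \leq q^{-2}$. Set
\[
  a_i = y_i + \rho_i z_i,\qquad\text{where}\quad
  \rho_i = (1 - 2\lambda^2 + 2\lambda\delta - |y_i|^2)^{1/2}.
\]
Then
\begin{equation}
  \label{eq:rho}
  1/2 - 1/(8b) - q^{-4} \leq \rho_i^2 \leq 1.
\end{equation}

The \defi{words} of~$i$ are the vectors
$g = e_{\alpha + s_i} - e_\alpha \in \Z^A$ for~$\alpha \in A$, where
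the~$e_\alpha$ form the standard basis. Let~$G_i$ be the set of words
for which neither~$\alpha$ nor~$\alpha + s_i$ lies
in~$\{j\} \times \Z_h$; it has~$m = (q-2)h$ elements. We
have~$y_i \cdot g = -\delta$ for~$g \in G_i$ and~$y_i \cdot g \geq 0$
for the other words. Since
$|a_i + \lambda g|^2 = 1 + 2\lambda(\delta + y_i \cdot g)$,
\begin{equation}
  \label{eq:words}
  |a_i + \lambda g| = 1\quad\text{for~$g \in G_i$},\qquad
  |a_i + \lambda g| > 1\quad\text{for the other words of~$i$}.
\end{equation}

Define a graph on~$V = \{0,1\}^I \times \{1, \ldots, q\}^A$ by
joining~$(t, x)$ to~$(t + e_i, x + g)$ whenever~$g \in G_i$ and both
pairs lie in~$V$. Its maximum degree is at most~$km$, and its average
degree is
\[
  (1 - 1/q)^2 km = (1/2 - o(1)) n^2 \log n.
\]
The \defi{type} of a vertex~$(t, x)$ is
\[
  \biggl(\sum_{\alpha \in A} x_\alpha,\
  \sum_{\alpha \in A} x_\alpha \alpha - \sum_{i \in I} t_i s_i\biggr)
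  \in \Z \times A,
\]
and its position is~$P(t, x) = \sum_i t_i a_i + \lambda x$. Adjacent
vertices have the same type, and their positions are at
distance~$1$. Two distinct nonadjacent vertices of the same type are in
\defi{conflict} if their positions are at distance at most~$1$.

\subsection{Conflicts are rare}

Set~$Q = 70q^9$. The vectors~$z_i$ separate vertices that differ in few
indices, and the random entries usually separate the others.

\begin{lemma}
  \label{lem:sparse}
  If~$(t', x')$ and~$(t'', x'')$ are in conflict, then~$t'$ and~$t''$
  differ in more than~$16Q$ indices of some block.
\end{lemma}

\begin{proof}
Suppose not. Let~$(t, x)$ be the difference of the two vertices, and
let~$w \leq 16Qq$ be the number of nonzero entries
of~$t \in \{0, \pm 1\}^I$. We have $\sum_\alpha x_\alpha = 0$,
so~$|x|^2$ is even, and
$\sum_\alpha x_\alpha \alpha = \sum_i t_i s_i$. The squared distance
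between the positions is~$Y + Z$, where
\[
  Y = \Bigl|\lambda x + \sum_i t_i y_i\Bigr|^2\qquad\text{and}\qquad
  Z = \Bigl|\sum_i t_i \rho_i z_i\Bigr|^2.
\]
We show that~$Y + Z > 1$.

If~$w = 0$, then~$x \neq 0$, and~$x$ is not of the
form~$e_\alpha - e_{\alpha'}$. So~$Y \geq 4\lambda^2 > 1$.

If~$w = 1$, we may assume that~$t = e_i$; then~$x \neq 0$.
If~$|x|^2 = 2$, then~$x$ is a word of~$i$. It is not in~$G_i$ because
the vertices are nonadjacent, so~\eqref{eq:words} applies.
If~$|x|^2 \geq 4$, then~$Y \geq 1 - o(1)$ and~$Z \geq 1/2 - o(1)$.

If~$w = 2$ and~$x \neq 0$, then~$Y \geq 1/2 - o(1)$
and~$Z \geq 1 - o(1)$. If~$w = 2$ and~$x = 0$,
then~$\sum_i t_i s_i = 0$ forces~$t = e_i - e_{i'}$
with~$s_i = s_{i'}$. By~\eqref{eq:z-inner}, \eqref{eq:rho},
and~$b \leq q^2$,
\[
  Z = \rho_i^2 + \rho_{i'}^2 + \frac{\rho_i \rho_{i'}}{b}
  \geq \Bigl(2 + \frac1b\Bigr)\Bigl(\frac12 - \frac1{8b} - q^{-4}\Bigr)
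  = 1 + \frac{1 - o(1)}{4b} > 1.
\]

Finally, let~$w \geq 3$. Only~$b$ indices have any given shift,
so~\eqref{eq:z-inner} yields
\[
  Z \geq \Bigl(1 - \frac{\min\{w, b\} - 1}{2b}\Bigr)
  \sum_i t_i^2 \rho_i^2 - w^2 n^{-1/4}.
\]
This is at least~$3/2 - o(1)$ for~$w = 3$ or~$4$, and at
least~$5/4 - o(1)$ for~$w \geq 5$.
\end{proof}

\begin{lemma}
  \label{lem:dense}
  For each vertex, the expected number of vertices in conflict with it
  is~$o(1)$.
\end{lemma}

\begin{proof}
Fix a vertex~$(t, x)$ and a vector~$t' \in \{0,1\}^I$, and say that~$t'$
differs from~$t$ in~$w_j$ indices of block~$j$. The projection
of~$P(t', x') - P(t, x)$ onto the coordinates~$\{j\} \times \Z_h$
depends on~$x'$ only through its restriction to these
coordinates. Let~$X_j$ be the number of restrictions for which the
projection has length at most~$1$. At most~$\prod_j X_j$
vertices~$(t', x')$ are in conflict with~$(t, x)$. The~$X_j$ are
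independent, because~$X_j$ involves only the random entries belonging
to indices of block~$j$.

Two restrictions counted by~$X_j$ differ by an integer vector of length
at most~$2/\lambda \leq 4$, so always~$X_j \leq (2h + 1)^{16}$.
If~$w_j \geq 1$, then for a fixed restriction the~$h$ coordinates of
the projection are independent. Up to a constant, each is a sum
of~$w_j$ independent variables that are uniform on intervals of
length~$\delta$. Hyperplane sections of the unit cube have volume at
most~$\sqrt{2}$~\cite{Ball}, so such a sum has density at
most~$\sqrt{2}/(\delta\sqrt{w_j})$. Using
$\operatorname{vol} B^h \leq (2\pi e/h)^{h/2}$ and~$h \geq n/(2q)$, we
get
\[
  \mathbb{E} X_j \leq q^h
  \Bigl(\frac{4\pi e}{h\delta^2 w_j}\Bigr)^{h/2} \leq (Q/w_j)^{h/2}.
\]

A block has~$h\nu$ indices. Write
\[
  S_0 = \sum_{w \leq 16Q} \binom{h\nu}{w} (2h+1)^{16}
  \qquad\text{and}\qquad
  S_1 = \sum_{w > 16Q} \binom{h\nu}{w} (Q/w)^{h/2}.
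\]
By Lemma~\ref{lem:sparse}, the expectation we want to bound is at
most~$q S_1 (S_0 + S_1)^{q-1}$. Clearly~$S_0 = 2^{O(q^{10})}$.

Every term of~$S_1$ is at most~$2^{-h}$. Indeed,
if~$w \leq h/(2q)$, then the binomial coefficient is at
most~$n^{2w} \leq 2^h$, while~$(Q/w)^{h/2} \leq 4^{-h}$.
If~$w > h/(2q)$, then $Q/w \leq 280q^{11}/n$.
Since~$4^\nu \leq n/q^{12}$, the term is then at
most $(4^\nu Q/w)^{h/2} \leq (280/q)^{h/2} \leq 2^{-h}$. The
expectation is therefore at most~$2^{-h + O(q^{11})} = o(1)$.
\end{proof}

Fix an outcome in which only a fraction~$o(1)$ of the vertices are in
conflicts, and delete these vertices. Since the maximum degree is at
most~$km$, the average degree is still~$(1 - o(1))km$. Edges join
vertices of the same type, so for some type the remaining vertices of
that type span a graph~$G$ with average
degree~$(1/2 - o(1)) n^2 \log n$. The positions of two vertices of~$G$
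are at distance~$1$ if the vertices are adjacent, and at distance
greater than~$1$ otherwise.

\subsection{Perturbing the ball}

For each~$i$, the unit vectors~$u_g = a_i + \lambda g$,
with~$g \in G_i$, are linearly independent. Indeed,
if~$\sum_g c_g u_g = 0$, then the component along~$z_i$
gives~$\sum_g c_g = 0$, and so~$\sum_g c_g g = 0$. The words in~$G_i$
are the signed incidence vectors of the edges of~$h$ disjoint paths,
so all~$c_g$ vanish.

Choose vectors~$u_g^*$ such that~$u_g \cdot u_{g'}^*$ is~$1$
for~$g = g'$ and~$0$ otherwise. For~$\xi$ in the
cube~$[-\epsilon, \epsilon]^{G_i}$,
set~$a_i(\xi) = a_i + \sum_g \xi_g u_g^*$. Then
\[
  |a_i(\xi) + \lambda g| - 1 = \xi_g + O(\epsilon^2)
  \qquad\text{as~$\epsilon \to 0$}.
\]
For small~$\epsilon$, this is positive on the
facet~$\xi_g = \epsilon$ and negative on the opposite facet. Fix such
an~$\epsilon$ for all~$i$. Take it so small that nonadjacent vertices
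of~$G$ stay at distance greater than~$1$ when each~$a_i$ is replaced by
any~$a_i(\xi)$.

By compactness, all these strict inequalities hold also for the norm
of every body~$K$ in some neighborhood of~$B^n$. For such a body, the
Poincar\'e--Miranda theorem gives for each~$i$ a point~$\xi$
with~$\|a_i(\xi) + \lambda g\| = 1$ for all~$g \in G_i$. Replace
each~$a_i$ accordingly. The $K$-balls of radius~$1/2$ centered at the
new positions form a packing with contact graph~$G$, and the proof of
Theorem~\ref{thm:main} is complete.

\appendix

\section{Splitting the colors of a dense graph}
\label{ap:split}

Here we prove Lemma~\ref{lem:split}. We pass to an expanding subgraph
and expose its colors at random, a strategy also used for rainbow
cycles by Alon, Buci\'c, Sauermann, Zakharov, and Zamir~\cite{ABSZZ}.

Write~$\Lambda = \Lambda(N)$ and~$A = 50\Lambda$. Let~$U$ be a minimal
set of~$M \geq 2$ vertices that spans at least~$AM \log M$ edges. Every
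nonempty proper subset~$X$ of~$U$ spans at most~$A|X| \log |X|$
edges. So, for every partition~$\Pi$ of~$U$, the number of edges
between different parts is at least~$A\Phi(\Pi)$, where
\[
  \Phi(\Pi) = \sum_{X \in \Pi} |X| \log(M/|X|).
\]

Let the colors arrive at independent exponential times of mean~$1$.
Let~$\Pi_t$ be the partition of~$U$ into the components of the graph
formed by the edges within~$U$ whose colors have arrived by
time~$t$. We show that~$\Pi_{\ln 2}$ has a single part with probability
at least~$4/5$. This suffices. Call a color red if it arrives by
time~$\ln 2$, and blue otherwise. The red and the blue graph then have
the same distribution, so both are connected with probability at
least~$3/5$.

Edges between different parts have colors that have not yet
arrived. When the color of such an edge arrives, the part containing
one of its ends at least doubles in size. The contribution of that end
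to~$\Phi$ then drops by at least~$1$, and no contribution ever
grows. Since a vertex meets at most two edges of each color, $\Phi$
decreases at an expected rate of at least~$A\Phi/2$. Hence
\[
  \mathbb{E}\, \Phi(\Pi_t) \leq e^{-At/2} M \log M.
\]
At time~$t = 10\Lambda/A$ the right-hand side is less than~$M/100$. So
with probability at least~$9/10$ we have~$\Phi(\Pi_t) < M/10$, and then
the largest part has more than~$2^{-1/10} M > (1 - 1/e)M$ vertices.

Suppose this happens, and let~$m < M/e$ be the number of vertices
outside the largest part. At least~$Am \log(M/m)$ edges leave the
largest part. When a color arrives, $m$ drops by at least half the
number of these edges that have that color. Consider
\[
  \psi(m) = \sum_{i=1}^m \frac{1}{i \log(M/i)}.
\]
The summands decrease for~$i \leq M/e$, so a drop of~$m$ by~$d$
lowers~$\psi$ by at least $d/(m \log(M/m))$. Thus, as long as~$m > 0$,
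the quantity~$\psi(m)$ decreases at an expected rate of at least~$A/2$.

For~$j \geq 1$, the terms with~$M/2^{j+1} < i \leq M/2^j$ add up to at
most~$1/j$, so $\psi(m) \leq 1 + \ln \log M \leq \Lambda$. The expected
further time until~$m = 0$ is therefore at most~$2\Lambda/A$, and with
probability at least~$9/10$ this time is at most~$20\Lambda/A$. So with
probability at least~$4/5$ the graph on~$U$ is connected by
time~$30\Lambda/A = 3/5 < \ln 2$.

\end{document}
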